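\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newtheorem{Res}{Theorem}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lemme}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\av}{\operatorname{av}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\cL}{\mathcal{L}}
\title{The Small-Volume Expansion of the Isoperimetric Profile of an Analytic Riemannian Manifold}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle
\tableofcontents

\section{Introduction}

Let $M$ be a closed connected real analytic manifold of dimension $n\geq2$, and let $g$ be a Riemannian metric on $M$. We study the least area needed to enclose a volume $v$, as $v$ tends to $0$. For analytic $g$, Grimaldi, Nardulli and Pansu asked whether this quantity is an analytic function of $v^{1/n}$. We show that the answer is negative on every $M$, and for $n\geq 3$ we determine which expansions occur.

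We write $Sc$ for the scalar curvature, $\delta$ for the Euclidean metric, and $\omega_n$ for the volume of the unit ball of $\R^n$.

\begin{Def}
The \textbf{isoperimetric profile} $I_g(v)$ is the infimum of the perimeters of the subsets of $M$ of volume $v$. The \textbf{normalized profile} $J_g$ is defined by $J_g(0)=1$ and
$$I_g(\omega_nr^n)=n\omega_nr^{n-1}J_g(r^2).$$
Throughout the paper $v=\omega_nr^n$ and $s=r^2$.
\end{Def}

B\'erard and Meyer \cite{BeM} proved that $J_g(s)\to1$ as $s\to0$. The next term is
$$J_g(s)=1-\frac{\max Sc}{2n(n+2)}\,s+o(s),$$
see Druet \cite{Dr} and Nardulli \cite{Na09,Na14}. The regularity of the profile of analytic surfaces was studied by Pansu \cite{Pa}. In arbitrary dimension the following is known.

\begin{Thm}[\cite{GNP}, Theorems 1 and 2]\label{gnp}
If $g$ is analytic, then $I_g$ is analytic on some interval $(0,\varepsilon)$. If moreover all absolute maxima of $Sc$ are nondegenerate critical points, then $I_g$ is an analytic function of $v^{1/n}$ on some interval $[0,\varepsilon)$.
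\end{Thm}

\paragraph{Question} (\cite{GNP}, Question 2)\textbf{.} Is $I_g$ an analytic function of $v^{1/n}$ on some interval $[0,\varepsilon)$ for every analytic metric $g$?

\subsection{Main Results}

Our first theorem answers the question and gives the optimal regularity in the variable $v^{1/n}$.

\begin{Res}\label{A}
Let $M$ be any closed connected analytic manifold of dimension $n\geq2$.
\begin{enumerate}[(I):]
\item For every analytic metric $g$, the profile $I_g$ is a $C^{n+3}$ function of $v^{1/n}$ on some interval $[0,\varepsilon)$.
\item For every rational $\gamma>2$ there is an analytic metric $g$ on $M$ with
$$I_g(v)=n\omega_nr^{n-1}\left(1-r^2-r^{2\gamma}+O(r^{2\gamma+1})\right).$$
\end{enumerate}
In particular, $C^{n+3}$ cannot be replaced by $C^{n+3,\alpha}$ for any $\alpha>0$. Moreover, there is no integer $\ell$ such that the profiles of all analytic metrics on $M$ are analytic at $0$ in the variable $v^{1/\ell}$.
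\end{Res}

Theorem \ref{A} will follow from a description of the possible expansions.

\begin{Def}
Consider a Puiseux series $1+\sum_{\gamma>0}a_\gamma s^\gamma$, with real coefficients and with exponents in $\frac1q\mathbb{N}$ for some integer $q\geq1$. We call it \textbf{admissible} if
\begin{enumerate}[(i):]
\item $a_\gamma=0$ for $0<\gamma<1$ and for $1<\gamma<2$;
\item the first nonzero coefficient $a_\gamma$ with $2<\gamma<3$, if there is one, is negative.
\end{enumerate}
\end{Def}

\begin{Res}\label{B}
\begin{enumerate}[(I):]
\item For every analytic metric $g$ on $M$, the function $J_g$ is the sum of a convergent admissible series near $0$.
\item Let $n\geq3$. For every admissible finite sum $P$ and every $T>0$, there is an analytic metric $g$ on $M$ with $J_g(s)=P(s)+O(s^T)$.
\item For $n=2$, the conclusion of (II) holds provided that $a_1<0$ and $a_2>-a_1^2/2$.
\end{enumerate}
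\end{Res}

So for $n\geq3$, conditions (i) and (ii) are the only restrictions on the finite-order expansions of analytic profiles, whatever the topology of $M$.

\paragraph{Remark:} Surfaces do obey further restrictions. Small isoperimetric regions are discs, so the Bol--Fiala inequality \cite{Os} gives $I_g(v)^2\geq4\pi v-\frac12(\max Sc)v^2$. This forces $a_2\geq-a_1^2/2$. On the sphere, the Gauss--Bonnet theorem forces $a_1<0$. We do not treat surfaces with $a_2=-a_1^2/2$ or $a_1\geq0$. Nor do we claim, in any dimension, that every convergent admissible series is realized exactly.

\medskip
The last theorem shows that the nondegeneracy assumption of theorem \ref{gnp} is exactly the condition for analyticity to persist under perturbation.

\begin{Res}\label{C}
For an analytic metric $g$ on $M$, the following statements are equivalent.
\begin{enumerate}[(a):]
\item All absolute maxima of $Sc_g$ are nondegenerate.
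\item For every analytic metric $g'$ in some $C^\infty$ neighborhood of $g$, the profile $I_{g'}$ is analytic at $0$ in the variable $v^{1/n}$.
\end{enumerate}
If (a) fails, then $g$ is a $C^\infty$ limit of analytic metrics $g'$ such that
$$J_{g'}(s)=1+a_1s+a_2s^2-c\,s^{7/3}+o(s^{7/3}),\qquad c>0,$$
where $a_1,a_2,c$ depend on $g'$.
\end{Res}

In particular, round spheres and flat tori are $C^\infty$ limits of counterexamples.

\paragraph{Remark:} The proofs use the reduction of the isoperimetric problem for small volumes to the minimization of a function on $M$, namely the area of the \emph{pseudo-bubble} with a given center. This reduction is due to Nardulli \cite{Na09,Na14}; the underlying perturbation of small spheres goes back to Ye \cite{Ye}, see also Pacard and Xu \cite{PX}. The use of subanalytic functions in this setting is due to \cite{GNP}. The new point is that along a line of centers, the Taylor series of the reduced function can be prescribed in the position and the radius independently. Fractional exponents then arise as they do in $\min_y(y^4-sy)=-\mathrm{const}\cdot s^{4/3}$.

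\subsection{Plan of the article}
\begin{enumerate}
\item Section 2 gives a variational form of the reduction that is valid in arbitrary coordinates, and proves part (I) of theorem \ref{B}.
\item Section 3 constructs metrics with a prescribed expansion, and completes the proofs of theorems \ref{A} and \ref{B}.
\item Section 4 treats perturbations of a degenerate maximum, and proves theorem \ref{C}.
\end{enumerate}

\section{Reduction to a finite dimensional problem}

\subsection{Balanced graphs}

Let $B$ and $\Sph$ be the unit ball and the unit sphere of $\R^n$. We write $\av_B$ and $\av_\Sph$ for the Euclidean averages over them. For a small $u\in C^1(\Sph)$, put
$$\Omega_u=\{\rho\theta:\ \theta\in\Sph,\ 0\leq\rho<1+u(\theta)\}.$$
Given a metric $G$ on the closed ball of radius $2$, let $A_G(u)$ be the area of $\partial\Omega_u$ and $V_G(u)$ the volume of $\Omega_u$. We say that $u$ is \textbf{balanced} if $\int_\Sph u(\theta)\theta\,d\theta=0$. Define
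$$\Phi(G)=\inf\left\{\frac{A_G(u)}{n\omega_n}:\ u\text{ balanced},\ \|u\|_{C^1}\leq\eta,\ V_G(u)=\omega_n\right\},$$
where $\eta=\eta(n)>0$ is fixed in the next lemma. Note that $\Phi$ is invariant under pull-back by $O(n)$.

\begin{Lemme}\label{phi}
If $\eta$ is small enough, the following holds. Let $G_\tau$ be a smooth family of metrics depending on finitely many parameters, with $G_{\tau_0}=\delta$. For $\tau$ near $\tau_0$, the infimum $\Phi(G_\tau)$ is attained at a unique $u_\tau$. The maps $\tau\mapsto u_\tau\in C^{2,1/2}(\Sph)$ and $\tau\mapsto\Phi(G_\tau)$ are smooth, and they are analytic if $G_\tau(x)$ is analytic in $(\tau,x)$. We have $u_{\tau_0}=0$. The Lagrange multiplier $\lambda_\tau$ of the volume constraint is smooth, $\lambda_{\tau_0}=n-1$, and
\begin{equation}\label{der}
\partial_\tau\Phi(G_\tau)=\frac1{2n\omega_n}\left(\int_{\partial\Omega_{u_\tau}}\tr_{\partial\Omega_{u_\tau}}\partial_\tau G_\tau-\lambda_\tau\int_{\Omega_{u_\tau}}\tr\partial_\tau G_\tau\right).
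\end{equation}
Here the traces and measures are those of $G_\tau$.
\end{Lemme}

\begin{proof}
Let $A'_G(u)$ and $V'_G(u)$ be the gradients in $L^2(\Sph)$, and let $\Pi$ be the orthogonal projection onto balanced functions. For balanced $u\in C^{2,1/2}$ and $\lambda\in\R$, consider the system
\begin{equation}\label{EL}
\Pi\left(A'_{G_\tau}(u)-\lambda V'_{G_\tau}(u)\right)=0,\qquad V_{G_\tau}(u)=\omega_n.
\end{equation}
The left hand sides define a smooth map into $\Pi C^{0,1/2}\times\R$. This map is analytic in the analytic case, since it is obtained by substituting $u$ and its derivatives into analytic functions. We have
$$A_\delta(u)=\int_\Sph(1+u)^{n-2}\sqrt{(1+u)^2+|\nabla u|^2},\qquad V_\delta(u)=\frac1n\int_\Sph(1+u)^n.$$
So $(u,\lambda)=(0,n-1)$ solves (\ref{EL}) at $\tau_0$, and the linearization there is
$$(w,\mu)\longmapsto\Big(-\Delta w-(n-1)w-\mu,\ \int_\Sph w\Big).$$
On balanced functions this is an isomorphism. The implicit function theorem gives a solution $(u_\tau,\lambda_\tau)$ with the stated regularity.

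We check that $u_\tau$ is the minimizer. Let $u$ be a competitor and put $w=u-u_\tau$. The function $w$ is balanced, so the first variation of $A_{G_\tau}-\lambda_\tau V_{G_\tau}$ at $u_\tau$ in the direction $w$ vanishes. For $\tau$ close to $\tau_0$, Taylor's formula gives
$$A_{G_\tau}(u)-A_{G_\tau}(u_\tau)\geq\frac12\int_\Sph\left(|\nabla w|^2-(n-1)w^2\right)-C\eta\|w\|_{H^1}^2,$$
with $C=C(n)$. The equality of the two volumes gives $|\int_\Sph w|\leq C\eta\|w\|_{L^2}$. On the orthogonal complement of the constant and linear functions, the spectrum of $-\Delta$ starts at $2n$. Hence, for small $\eta$, the right hand side is at least $c\|w\|_{H^1}^2$ with $c>0$.

Finally, $n\omega_n\Phi(G_\tau)=A_{G_\tau}(u_\tau)-\lambda_\tau(V_{G_\tau}(u_\tau)-\omega_n)$. When we differentiate this identity, the terms containing $\partial_\tau u_\tau$ and $\partial_\tau\lambda_\tau$ vanish by (\ref{EL}). What remains is (\ref{der}).
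\end{proof}

\subsection{The reduced function}

\begin{Def}
A \textbf{moving chart} over an open set $U\subseteq M$ is a smooth map $(p,x)\mapsto\chi_p(x)\in M$, defined near $U\times\{0\}$ in $U\times\R^n$, such that $\chi_p(0)=p$ and $d\chi_p(0):\R^n\to T_pM$ is an isometry. Let $G_{p,r}(x)$ be the coefficient matrix of $\chi_p^*g$ at the point $rx$. The \textbf{reduced function} of $\chi$ is
$$f(p,r)=\Phi(G_{p,r}).$$
\end{Def}

For $r>0$, the metric $G_{p,r}$ is the pull-back of $r^{-2}g$ by $x\mapsto\chi_p(rx)$. Also $G_{p,0}=\delta$, and $G_{p,-r}$ is the pull-back of $G_{p,r}$ by $x\mapsto-x$. Thus $f$ is smooth near $U\times\{0\}$, even in $r$, and equal to $1$ at $r=0$. We can therefore write
$$f(p,r)=1+r^2F(p,r),$$
with $F$ smooth and even in $r$.

We use two kinds of moving charts. The first is the exponential map in a local orthonormal frame. The second is defined in local coordinates by
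\begin{equation}\label{affine}
\chi_p(x)=p+L_px,\qquad L_p=g(p)^{-1/2},
\end{equation}
where $g(p)$ is the coefficient matrix of $g$ at $p$. If $g$ and the coordinates are analytic, the reduced function of (\ref{affine}) is analytic.

\begin{Lemme}\label{center}
Let $\chi,\chi'$ be moving charts near $p$, and let $f$ be the reduced function of $\chi$. Suppose that $p_j\to p$, that $r_j\searrow0$, and that $w_j\to0$ in $C^1(\Sph)$. If the domain $D_j=\chi'_{p_j}(r_j\Omega_{w_j})$ has volume $\omega_nr_j^n$, then there are points $q_j\to p$ such that, for large $j$,
$$Area(\partial D_j)\geq n\omega_nr_j^{n-1}f(q_j,r_j).$$
\end{Lemme}

\begin{proof}
Fix a small $\varepsilon>0$. For $|z|\leq\varepsilon$ put $q=\chi_{p_j}(r_jz)$. The maps
$$x\longmapsto r_j^{-1}\chi_q^{-1}\big(\chi'_{p_j}(r_jx)\big)$$
converge smoothly, uniformly in $z$, to $x\mapsto Ox-z$ for a fixed $O\in O(n)$. Hence $D_j=\chi_q(r_j\Omega_{u_{j,z}})$, where $u_{j,z}$ depends continuously on $z$. As $j\to\infty$, the function $u_{j,z}$ converges in $C^1$, uniformly in $z$, to the function describing the unit sphere centered at $-z$. The latter equals $-z\cdot\theta+O(|z|^2)$.

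For small $\varepsilon$ and large $j$, it follows that $\|u_{j,z}\|_{C^1}\leq\eta$, and that
$$z\longmapsto z+n\av_\Sph(u_{j,z}\,\theta)$$
maps $\{|z|\leq\varepsilon\}$ into itself. By Brouwer's theorem this map has a fixed point. There $u_{j,z}$ is balanced, so it is a competitor in the definition of $f(q,r_j)$.
\end{proof}

\begin{Lemme}\label{scal}
For every moving chart, $F(p,0)=-\dfrac{Sc(p)}{2n(n+2)}$.
\end{Lemme}

\begin{proof}
For an exponential chart, $G_{p,r}=\delta+r^2h+O(r^3)$, where $h_x(x,\cdot)=0$ and $\tr h_x=-\frac13Ric(x,x)$. By (\ref{der}),
$$F(p,0)=-\frac16\left(\av_\Sph Ric(x,x)-\frac{n-1}{n}\av_BRic(x,x)\right)=-\frac{Sc(p)}{6n}\left(1-\frac{n-1}{n+2}\right),$$
which is the stated value.

Now let $\chi,\chi'$ be any two moving charts, with functions $F,F'$. Apply lemma \ref{center} to the minimizers defining $f'(p,r_j)$. We get $F'(p,r_j)\geq F(q_j,r_j)$, and in the limit $F'(p,0)\geq F(p,0)$. Exchanging the two charts gives equality.
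\end{proof}

\subsection{The profile as a minimum}

On a closed manifold, isoperimetric regions exist for every volume. We need the following description of the small ones.

\begin{Thm}[\cite{MJ}, Theorem 2.2; see also \cite{Na09} and \cite{Na14}, Section 3.1]\label{mj}
Let $D_j$ be isoperimetric regions of volumes $\omega_nr_j^n\to0$ in a closed smooth Riemannian manifold. After passing to a subsequence, there are points $p_j$ such that $D_j=r_j\Omega_{w_j}$ in normal coordinates at $p_j$, with $w_j\to0$ in $C^1(\Sph)$.
\end{Thm}

\begin{Prop}\label{min}
Let $K_1,\dots,K_m$ be compact sets whose interiors cover $M$. For each $i$, let $F_i$ be associated with a moving chart defined near $K_i$. Then, for all small $r>0$,
$$J_g(r^2)=1+r^2\min_i\min_{p\in K_i}F_i(p,r).$$
\end{Prop}

\begin{proof}
The minimizer defining $f_i(p,r)$ gives a domain of $M$ of volume $\omega_nr^n$. This proves $\leq$.

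Suppose the inequality is strict along a sequence $r_j\to0$, and apply theorem \ref{mj} to isoperimetric regions of these volumes. We may assume that $p_j$ converges to an interior point of some $K_i$. Lemma \ref{center} then gives $q_j\in K_i$ with $J_g(r_j^2)\geq f_i(q_j,r_j)$ for large $j$, a contradiction.
\end{proof}

\subsection{Proof of theorem \ref{B} (I)}

\begin{proof}
Take for $K_i$ closed balls in analytic coordinates, with the moving charts (\ref{affine}). Each $F_i$ is analytic and even in $r$, hence analytic in $(p,s)$ near $K_i\times\{0\}$. By proposition \ref{min}, $J_g(s)=1+s\,m(s)$, where $m$ is the minimum of the $F_i$ over the $K_i$.

The function $m$ is continuous and subanalytic on an interval $[0,\varepsilon]$. Such a function of one variable is the sum of a convergent Puiseux series near $0$; see \cite{BiM}.

The derivatives $\partial_sF_i$ and $\partial_s^2F_i$ are uniformly bounded. Therefore $m$ is Lipschitz, and $m(s)-Cs^2$ is concave for some $C$. The first property excludes exponents in $(0,1)$ from the series of $m$. If the first term of $m$ with exponent in $(1,2)$ had a positive coefficient, then $m''(s)$ would tend to $+\infty$ as $s\to0$, against the second property. Multiplying by $s$, we obtain (i) and (ii).
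\end{proof}

\section{Prescribing the expansion}

In the first three subsections, metrics are smooth, defined near $0\in\R^n$, and equal to $\delta$ at $0$. The functions $f_g$ and $F_g$ refer to the moving chart (\ref{affine}). We write points as $p=(x',y)\in\R^{n-1}\times\R$, and we put $\varrho=|p|+|r|$.

\subsection{Varying the jet of the metric}

For a polynomial $\psi$ on $\R^n$, set
$$\cL\psi(p,r)=(n-1)\big(\av_\Sph\psi(p+r\,\cdot)-\av_B\psi(p+r\,\cdot)\big).$$
If $\psi$ is homogeneous of degree $d$, then $\cL\psi$ is homogeneous of degree $d$ in $(p,r)$.

\begin{Lemme}\label{jet}
Suppose that $g'-g=2\psi\,\delta+O(|x|^{d+1})$, where $\psi$ is a homogeneous polynomial of degree $d\geq1$, possibly zero. Then
$$f_{g'}-f_g=\cL\psi+O(\varrho^{d+1}).$$
In particular, the $d$-jet of $g$ at $0$ determines the $d$-jet of $f_g$ and the $(d-2)$-jet of $F_g$ at $(0,0)$.
\end{Lemme}

\begin{proof}
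For $0\leq t\leq1$, let $g_t=g+t(g'-g)$ and $L=g_t(p)^{-1/2}$, so that
$$G^t_{p,r}(x)=L\,g_t(p+rLx)\,L.$$
We have $L=\mathrm{Id}+O(\varrho)$ and $\partial_tL=-\psi(p)\,\mathrm{Id}+O(\varrho^{d+1})$. Hence, uniformly for $|x|\leq2$,
$$\partial_tG^t_{p,r}(x)=2\big(\psi(p+rx)-\psi(p)\big)\,\delta+O(\varrho^{d+1}).$$
Moreover $G^t_{p,r}=\delta+O(\varrho)$. By lemma \ref{phi}, the minimizer is $O(\varrho)$ in $C^2$ and its multiplier is $n-1+O(\varrho)$, uniformly in $t$. So, up to an error $O(\varrho^{d+1})$, we may evaluate (\ref{der}) on the Euclidean unit ball with $\lambda=n-1$. The constant $\psi(p)$ drops out, and we find
$$\partial_t\Phi(G^t_{p,r})=\cL\psi(p,r)+O(\varrho^{d+1}).$$
Integrate in $t$.
\end{proof}

\begin{Lemme}\label{tri}
For each $d\geq 2$, the map $\psi\mapsto\cL\psi((0,y),r)$ is an isomorphism
$$\mathrm{span}\{|x'|^{2j}y^k:\ j\geq1,\ 2j+k=d\}\longrightarrow\mathrm{span}\{r^{2j}y^k:\ j\geq1,\ 2j+k=d\}.$$
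\end{Lemme}

\begin{proof}
A homogeneous polynomial of degree $2j$ has $\av_B=\frac n{n+2j}\av_\Sph$. Expand $(y+rx_n)^k$ and note that odd powers of $x_n$ average to zero. This gives
\begin{equation}\label{cj}
\cL(|x'|^{2j}y^k)((0,y),r)=c_j\,r^{2j}y^k+\text{terms with higher even powers of }r,
\end{equation}
where
$$c_j=\frac{2j(n-1)}{n+2j}\av_\Sph|x'|^{2j}>0.$$
So the map is triangular with nonzero diagonal.
\end{proof}

\subsection{The first two coefficients}

\begin{Lemme}\label{base}
Let $a_1,a_2\in\R$. If $n=2$, assume $a_1<0$ and $a_2>-a_1^2/2$. Then there are $c>0$ and a metric $g_4$, invariant under $x'\mapsto-x'$, such that
$$f_{g_4}((0,y),r)=1+a_1r^2+a_2r^4+O(r^6),\qquad F_{g_4}(p,0)=a_1+c|x'|^2+O(|p|^3).$$
\end{Lemme}

\begin{proof}
Put $S=-2n(n+2)a_1$. For a metric $g$, let $b(g)$ be the coefficient of $r^4$ in $f_g(0,r)$. We first find a metric $g_*$ with
$$Sc_{g_*}\equiv S,\qquad b(g_*)<a_2,$$
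whose matrix is diagonal and is an even function of $x_1$ alone.

For a metric of this form, $x\mapsto-x$ is an isometry. Small geodesic spheres about $0$ are therefore, after rescaling, graphs of even functions, and even functions are balanced. Thus $f_{g_*}(0,r)$ is at most the normalized area of the geodesic sphere enclosing the volume $\omega_nr^n$.

If $n=2$, take $g_*=dx_1^2+\cos^2(\sqrt{S/2}\,x_1)\,dy^2$. Its geodesic circles have normalized length $\sqrt{1+2a_1r^2}$. Together with lemma \ref{scal}, this gives $b(g_*)\leq-a_1^2/2<a_2$.

If $n\geq3$, consider for $\kappa>0$ the metric
$$g^{\kappa,S}=dx_1^2+A(x_1)^2dx_2^2+\cos^2(\kappa x_1)\,dx_3^2+dx_4^2+\dots+dx_n^2,$$
where $A$ is the even function determined by
$$A''-\kappa\tan(\kappa x_1)A'+(S/2-\kappa^2)A=0,\qquad A(0)=1,\quad A'(0)=0.$$
A metric $dx_1^2+A^2dx_2^2+C^2dx_3^2$, with $A,C$ functions of $x_1$, has scalar curvature $-2(A''/A+C''/C+A'C'/AC)$. So $g^{\kappa,S}$ has scalar curvature $S$.

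For a scalar-flat metric, the volume of a geodesic ball of radius $\rho$ is \cite{GV}
$$\omega_n\rho^n\left(1+\beta\rho^4+O(\rho^6)\right),\qquad\beta=\frac{8|Ric|^2-3|Rm|^2}{360(n+2)(n+4)}.$$
Differentiating in $\rho$, we see that the normalized area of its boundary is $1+\frac{5\beta}{n}r^4+O(r^6)$. Now $g^{1,0}$ is the product of a Euclidean space and a scalar-flat $3$-manifold. The latter is not flat, since the $(x_1,x_3)$-plane has sectional curvature $1$. So $|Rm|^2=4|Ric|^2>0$. Hence $\beta<0$ and $b(g^{1,0})<0$.

By scaling, $b(g^{\kappa,S})=\kappa^4\,b(g^{1,S/\kappa^2})$. By lemma \ref{phi}, the last factor tends to $b(g^{1,0})$ as $\kappa\to\infty$. We may therefore take $g_*=g^{\kappa,S}$ with $\kappa$ large.

In both cases, set $g_4=e^{2\tau|x'|^4}g_*$, where $\tau=(a_2-b(g_*))/c_2>0$. A direct computation gives
$$\cL(|x'|^4)=c_2r^4+\frac{4(n^2-1)}{n(n+2)}\,r^2|x'|^2.$$
By lemma \ref{scal}, $F_{g_*}(p,0)\equiv a_1$. Also $f_{g_4}$ is even in $r$, and it does not depend on $y$. Both assertions now follow from lemma \ref{jet} with $d=4$.
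\end{proof}

\subsection{The higher coefficients}

Fix $P$ as in theorem \ref{B} (II) or (III), with exponents in $\frac1q\mathbb{N}$. Write
$$m(s)=\frac{P(s)-1}{s}=a_1+a_2s+h(s),\qquad h(s)=\sum_{\gamma>2}a_\gamma s^{\gamma-1}.$$
We first express $m$ as the minimum of a polynomial.

\begin{Lemme}\label{poly}
There is a polynomial $W(y,s)$ such that
$$W(y,r^2)=a_1+a_2r^2+O\big((|y|+|r|)^4\big)$$
and such that, for $s$ and $t=y^{2q}$ in $[0,1]$,
$$W(y,s)\geq m(s)+(s-t)^2,\qquad W(y,s)=m(s)\ \text{ if }t=s.$$
\end{Lemme}

\begin{proof}
By condition (ii), $h''$ is bounded above on $(0,1]$. Choose $\Lambda$ so that $k(t)=\Lambda t^2-h(t)$ satisfies $k''\geq2$ on $(0,1]$. Note that $k\in C^1[0,1]$. With $t=y^{2q}$, put
$$W(y,s)=a_1+a_2s+\Lambda s^2-k(t)-k'(t)(s-t).$$
The exponents of $k$ lie in $\frac1q\mathbb{N}$ and exceed $1$. Hence $k'(t)$ is a polynomial in $y$ divisible by $y^2$, while $k(t)$ and $tk'(t)$ are polynomials in $y$ divisible by $y^4$. This proves the first assertion. The others follow from $k''\geq2$ and the identity
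$$W(y,s)-m(s)=k(s)-k(t)-k'(t)(s-t).\qedhere$$
\end{proof}

\begin{Prop}\label{local}
Let $N$ be an integer such that $\nu=\frac{N-1}{2q}>2$. There is a metric $g_N$ with the following property. If $g$ has the same $N$-jet at $0$ as $g_N$, then there are $c,C>0$ such that, for small $p$ and $r$,
\begin{align}
F_g(p,r)&\geq m(s)+c\big(|x'|^2+(s-y^{2q})^2\big)-Cs^\nu,\label{low}\\
F_g((0,s^{1/2q}),r)&\leq m(s)+Cs^\nu.\label{up}
\end{align}
\end{Prop}

\begin{proof}
We construct, for $4\leq d\leq N$, metrics $g_d$ that are invariant under $x'\mapsto-x'$ and satisfy
\begin{equation}\label{ind}
f_{g_d}((0,y),r)=1+r^2W(y,r^2)+O\big((|y|+|r|)^{d+1}\big).
\end{equation}
The metric $g_4$ is given by lemma \ref{base}.

Suppose that $g_{d-1}$ has been constructed. The function $1+r^2W(y,r^2)-f_{g_{d-1}}((0,y),r)$ is smooth, even in $r$, and zero at $r=0$. Its Taylor series starts in degree $d$ or higher. So its part of degree $d$ is a combination of monomials $r^{2j}y^k$ with $j\geq1$. By lemma \ref{tri}, this part equals $\cL\psi_d((0,y),r)$ for a homogeneous polynomial $\psi_d$ that is even in $x'$. By lemma \ref{jet}, the metric $g_d=e^{2\psi_d}g_{d-1}$ satisfies (\ref{ind}).

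The metrics $g_N$ and $g_4$ have the same $4$-jet. So the Hessian of $F_{g_N}$ in the variables $x'$ is positive definite at $(0,0)$, and hence nearby. Since $F_{g_N}$ is even in $x'$, we obtain
$$F_{g_N}((x',y),r)\geq F_{g_N}((0,y),r)+c|x'|^2.$$
By (\ref{ind}) and lemma \ref{jet},
$$F_{g_N}((0,y),r)=W(y,s)+O(\varrho^{N-1}),\qquad F_g=F_{g_N}+O(\varrho^{N-1}).$$
With $t=y^{2q}$, we have $|y|^{N-1}=t^\nu$ and $|r|^{N-1}\leq s^\nu$. Therefore
$$\varrho^{N-1}\leq C\big(|x'|^{N-1}+|s-t|^\nu+s^\nu\big).$$
Both $N-1$ and $\nu$ exceed $2$. Near the origin, the first two terms on the right are thus absorbed by $c|x'|^2$ and by the term $(s-t)^2$ of lemma \ref{poly}. This gives (\ref{low}). Taking $x'=0$ and $t=s$ gives (\ref{up}).
\end{proof}

Setting $r=0$ and using lemma \ref{scal}, we see that $Sc_{g_N}(0)=S=-2n(n+2)a_1$ and that, near $0$,
\begin{equation}\label{strict}
S-Sc_{g_N}(p)\geq c\,|p|^{4q}.
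\end{equation}

\subsection{From a jet to a closed manifold}

Fix $p_0\in M$ and analytic coordinates centered at $p_0$. For $n\geq3$ we use the following result of Lohkamp.

\begin{Thm}[\cite{Lo}, Theorem 1]\label{loh}
Let $(M,g)$ be a smooth Riemannian manifold of dimension $n\geq3$, and let $U\subseteq M$ be open. Let $\varphi$ be a smooth function with $\varphi<Sc_g$ on $U$ and $\varphi=Sc_g$ off $U$. For every $\varepsilon>0$ there is a smooth metric that equals $g$ outside the $\varepsilon$-neighborhood $U_\varepsilon$ of $U$, and whose scalar curvature lies between $\varphi-\varepsilon$ and $\varphi$ on $U_\varepsilon$.
\end{Thm}

\begin{Lemme}\label{ext}
There is a smooth metric on $M$ that equals $g_N$ near $p_0$ and has $Sc<S$ on $M\setminus\{p_0\}$.
\end{Lemme}

\begin{proof}
Extend $g_N$ from a neighborhood of $p_0$ to a smooth metric $g$ on $M$. By (\ref{strict}), $Sc_g<S$ on a punctured coordinate ball $B_{3\rho}\setminus\{p_0\}$.

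Let $n\geq3$. Choose a smooth $w\geq0$ that is positive exactly on $U=M\setminus\overline{B_{2\rho}}$. For large $C$, the function $\varphi=Sc_g-Cw$ is less than $S$ on $M\setminus\{p_0\}$. Apply theorem \ref{loh} with $\varepsilon$ so small that $U_\varepsilon$ misses $B_\rho$.

Let $n=2$, so that $S>0$. Choose a smooth $w\geq0$ that vanishes exactly on $\overline{B_\rho}$ and equals $\exp(-1/(|x|-\rho))$ just outside this ball. Then $\Delta w\geq0$ on $B_{\rho'}$ for some $\rho'\in(\rho,3\rho)$. The scalar curvature of $e^{2Cw}g$ is
$$e^{-2Cw}(Sc_g-2C\Delta w).$$
On $B_{\rho'}\setminus\{p_0\}$ this is at most $\max(Sc_g,0)<S$. Outside $B_{\rho'}$ it tends to $0$ uniformly as $C\to\infty$. So a large $C$ will do.
\end{proof}

\begin{Lemme}\label{approx}
Let $g$ be a smooth metric on $M$, and let $N\geq2$. Then $g$ is a $C^\infty$ limit of analytic metrics $g^{(j)}$ with the same $N$-jet at $p_0$ as $g$. Moreover,
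$$|Sc_{g^{(j)}}-Sc_g|\leq\varepsilon_j\,d(\cdot,p_0)^{N-1},\qquad\varepsilon_j\to0.$$
\end{Lemme}

\begin{proof}
The manifold $M$ embeds analytically in a Euclidean space \cite{Mo}. By polynomial approximation, analytic symmetric $2$-tensors are $C^\infty$ dense among smooth ones. The $N$-jet at $p_0$ is a continuous linear map onto a finite dimensional space, so it is still onto when restricted to analytic tensors. Correcting an approximating sequence by means of a fixed linear right inverse, we obtain $g^{(j)}$. The function $Sc_{g^{(j)}}-Sc_g$ has zero $(N-2)$-jet at $p_0$ and tends to $0$ in $C^{N-1}$. This gives the estimate.
\end{proof}

\subsection{End of the proof of theorems \ref{B} and \ref{A}}

\begin{proof}[Proof of theorem \ref{B} (II) and (III)]
Choose $N$ with $\nu>\max(2,T)$. By (\ref{strict}) and compactness, the metric of lemma \ref{ext} satisfies $S-Sc\geq c\,d(\cdot,p_0)^{4q}$ on all of $M$. Since $N-1>4q$, lemma \ref{approx} gives an analytic metric $g$ that has the $N$-jet of $g_N$ at $p_0$, and whose scalar curvature attains its maximum $S$ only at $p_0$.

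In proposition \ref{min}, take for $K_1$ a closed ball about $p_0$ on which (\ref{low}) holds, with the moving chart (\ref{affine}). Choose the other $K_i$ so that they do not contain $p_0$. By lemma \ref{scal}, on these other sets $F_i\geq a_1+c$ for some $c>0$ and all small $r$. On $K_1$, the estimates (\ref{low}) and (\ref{up}) show that the minimum of $F_g(\cdot,r)$ is $m(s)+O(s^\nu)$, which tends to $a_1$. Hence
$$J_g(s)=1+s\,m(s)+O(s^{\nu+1})=P(s)+O(s^T).\qedhere$$
\end{proof}

\begin{proof}[Proof of theorem \ref{A}]
By theorem \ref{B} (I), $r^{n-1}J_g(r^2)$ is a convergent Puiseux series in $r$ whose nonintegral exponents all exceed $n+3$. This proves (I).

For (II), apply theorem \ref{B} to $P(s)=1-s-s^\gamma$. This sum is admissible, and its coefficients $a_1=-1$, $a_2=0$ satisfy the additional conditions for $n=2$.

The resulting profile contains the term $r^{n-1+2\gamma}$ with a nonzero coefficient. If $4<2\gamma<4+\alpha$ with $\alpha\leq1$, Taylor's formula shows that the profile is not of class $C^{n+3,\alpha}$ in $r$. If $\ell(n-1+2\gamma)/n$ is not an integer, the profile is not analytic in $v^{1/\ell}$.
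\end{proof}

\section{Degenerate maxima of the scalar curvature}

\subsection{Small changes of the scalar curvature}

Let $g$ be a smooth metric on $M$. Recall that
\begin{equation}\label{conf}
Sc_{e^{2\psi}g}=e^{-2\psi}\left(Sc_g-2(n-1)\Delta\psi-(n-1)(n-2)|\nabla\psi|^2\right).
\end{equation}
The linearization at $\psi=0$ is the self-adjoint elliptic operator $\mathcal{D}=-2(n-1)\Delta-2Sc_g$. Given a ball $O\subset M$, fix a nonzero $\zeta\geq0$ in $C_c^\infty(O)$ and put $E=\zeta\cdot\ker\mathcal{D}$. By unique continuation, the $L^2$ pairing between $E$ and $\ker\mathcal{D}$ is nondegenerate. So $E$ is a complement to the range of $\mathcal{D}$.

\begin{Lemme}\label{presc}
Let $\varphi\in C^\infty(M)$. For small $\varepsilon$ there are functions $\psi_\varepsilon$, tending to $0$ in $C^\infty$, and $e_\varepsilon\in E$, such that
$$Sc_{e^{2\psi_\varepsilon}g}=Sc_g+\varepsilon\varphi+e_\varepsilon.$$
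We have $e_\varepsilon=O(\varepsilon)$. If $\varphi\perp\ker\mathcal{D}$, then $e_\varepsilon=O(\varepsilon^2)$.
\end{Lemme}

\begin{proof}
Consider the map $(\psi,e)\mapsto Sc_{e^{2\psi}g}-e$ from $(C^{2,1/2}\cap(\ker\mathcal{D})^\perp)\times E$ to $C^{0,1/2}$. Its differential at $(0,0)$ is invertible, so the inverse function theorem gives a smooth curve $(\psi_\varepsilon,e_\varepsilon)$. Elliptic regularity for (\ref{conf}) gives convergence in $C^\infty$. The derivatives at $\varepsilon=0$ satisfy $\mathcal{D}\dot\psi-\dot e=\varphi$. Thus $\dot e=0$ when $\varphi\perp\ker\mathcal{D}$.
\end{proof}

\begin{Lemme}\label{quartic}
Suppose that $Sc_g$ has a degenerate absolute maximum. Then every $C^\infty$ neighborhood of $g$ contains a smooth metric with the following properties. Its scalar curvature has a unique absolute maximum point $p_0$. In suitable coordinates centered at $p_0$, in which the metric equals $\delta$ at $0$, we have near $0$
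\begin{equation}\label{A3}
Sc(0)-Sc(x',y)\geq c\,(|x'|^2+y^4),\qquad Sc(0)-Sc(0,y)\leq Cy^4.
\end{equation}
\end{Lemme}

\begin{proof}
We first reduce to the case where $Sc_g$ is not constant. Suppose it is constant. Fix a ball $O$, and take a tiny ball $D$ whose double is disjoint from $O$. Let $\xi:M\to[0,1]$ be smooth, equal to $0$ on $D$ and to $1$ outside the double of $D$. Let $\bar\xi$ be its mean value. As $D$ shrinks, $\bar\xi-\xi$ tends to $0$ in $L^1$. So for small $D$ there is $e\in E$ with $|e|\leq\frac12$ such that
$$\varphi=\bar\xi-\xi+e$$
is orthogonal to $\ker\mathcal{D}$. This function attains its maximum $\bar\xi$ at every point of $D$, and it is at most $\bar\xi-\frac12$ on $O$. For small $\varepsilon>0$, lemma \ref{presc} gives a nearby metric whose scalar curvature is not constant and attains its maximum on all of $D$. This maximum is degenerate.

Now assume that $Sc_g$ is not constant, and let $p_0$ be a degenerate absolute maximum. Choose analytic coordinates with $g(0)=\delta$ such that $\partial_y$ lies in the kernel of the Hessian of $Sc_g$ at $p_0$. The function $Sc_g(0)-Sc_g(0,y)$ is nonnegative and has zero $2$-jet, so it is $O(y^4)$.

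Choose a ball $O$ whose closure lies in $\{Sc_g<\max Sc_g\}$. Choose a smooth $\varphi$ that is negative off $p_0$ and equals $-|x'|^2-y^4$ near $p_0$. For small $\varepsilon>0$, the metric of lemma \ref{presc} has $p_0$ as its unique maximum point and satisfies (\ref{A3}). Finally, rescale the coordinates by a constant so that this metric equals $\delta$ at $0$.
\end{proof}

\subsection{Proof of theorem \ref{C}}

\begin{proof}
Condition (a) is open in the $C^4$ topology. So (a) implies (b) by theorem \ref{gnp}.

Suppose that (a) fails, and fix a $C^\infty$ neighborhood of $g$. In it, take a smooth metric $g_1$ as in lemma \ref{quartic}. Let $\zeta$ be a cutoff function that equals $1$ near $p_0$ and is supported where (\ref{A3}) holds. Put
$$g_2=\exp\big(2\beta\zeta|x'|^4y\big)\,g_1.$$
The derivatives of $\zeta|x'|^4y$ of order at most $2$ are $O(|x'|^2)$. By (\ref{conf}), the scalar curvature changes by $O(|\beta||x'|^2)$ on the support of $\zeta$, and it is unchanged elsewhere. So for small $\beta$, the maximum remains unique and (\ref{A3}) still holds.

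By lemma \ref{jet} and (\ref{cj}), the coefficient $b$ of $r^4y$ in the Taylor series of $f$ changes by $c_2\beta$. We can thus choose $\beta$ arbitrarily small with $b\neq0$ for $g_2$.

Now apply lemma \ref{approx} to $g_2$, with $N=5$. We obtain an analytic metric $g'$ in the given neighborhood that has the same coefficient $b$, has $p_0$ as the unique maximum point of its scalar curvature, and satisfies (\ref{A3}). Near $p_0$, write
$$F_{g'}(p,r)=F_0(p)+sF_1(p)+O(s^2),\qquad a_1=F_0(0),\quad a_2=F_1(0).$$
By lemma \ref{scal} and (\ref{A3}),
$$F_0(p)\geq a_1+c(|x'|^2+y^4),\qquad F_0(0,y)\leq a_1+Cy^4.$$
By the definition of $b$,
$$F_1(p)=a_2+by+O(|x'|+y^2).$$
It follows that, for all small $p$,
$$F_{g'}(p,r)-a_1-a_2s\geq c(|x'|^2+y^4)-Cs(|x'|+|y|)-Cs^2\geq-C's^{4/3}.$$
On the other hand, take $x'=0$ and $y=-\sigma\operatorname{sgn}(b)\,s^{1/3}$, with $\sigma>0$. Then
$$F_{g'}(p,r)-a_1-a_2s\leq(C\sigma^4-|b|\sigma)\,s^{4/3}+O(s^{5/3}),$$
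and $C\sigma^4-|b|\sigma<0$ for small $\sigma$.

As in the proof of theorem \ref{B} (II), centers away from $p_0$ do not contribute to the minimum in proposition \ref{min}. Therefore
$$-C's^{7/3}\leq J_{g'}(s)-1-a_1s-a_2s^2\leq-c's^{7/3}$$
for some $c'>0$ and all small $s$. Since $J_{g'}$ is a Puiseux series, it has the expansion stated in the theorem. Hence $I_{g'}$ contains a nonzero multiple of $r^{n-1+14/3}$ and is not analytic in $v^{1/n}$. So (b) fails.
\end{proof}

\end{document}
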